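# Extremal pseudocompact groups need not be metrizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comfort and van Mill proved that every non-metrizable pseudocompact abelian group has a proper dense pseudocompact subgroup and a strictly finer pseudocompact group topology. We settle the corresponding problem for arbitrary groups, in ZFC. Both conclusions can fail, and each can fail without the other. Both hold for all non-metrizable compact groups, which even have proper dense ω-bounded subgroups. The Comfort–van Mill theorem holds in a variety of groups if and only if every finite group in that variety is solvable.

## 1. Introduction

All topological groups are Hausdorff. A pseudocompact group is

- *s-extremal* if it has no proper dense pseudocompact subgroup;
- *r-extremal* if it has no strictly finer pseudocompact group topology.

A metrizable pseudocompact group is compact and is extremal in both senses. The *extremality problem* asks whether there are any other extremal groups. It goes back to work of Comfort with Soundararajan [CS] and with Robertson [CR] in the 1980s.

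### Previous results

A space is *ω-bounded* if every countable subset has compact closure. Such a space is countably compact, hence pseudocompact.

1. After many partial results, Comfort and van Mill [CM1, CM2] proved that a non-metrizable pseudocompact **abelian** group is extremal in neither sense.
2. A non-metrizable compact group that is **abelian or connected** has a strictly finer pseudocompact group topology (Comfort–Robertson [CR], Comfort–Remus [CRe1]). It also has a proper dense ω-bounded subgroup (Itzkowitz–Shakhmatov [IS]; see [DS1, §8]).
3. García-Ferreira and Tomita [GT, Question 2.10] asked whether every non-metrizable compact group has a proper dense strongly pseudocompact subgroup. For general compact groups, a positive answer was known to be consistent with ZFC [DS1, §8].
4. Arhangel'skii [A] proved that a compact group with a strictly finer countably compact group topology has Ulam-measurable weight. Comfort and Remus [CRe2] proved the converse for **abelian or connected** groups. See also [U].

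To my knowledge, the extremality problem has remained open for non-abelian groups, and even for general compact groups.

### New results

For a group $S$ and a set $I$, let $\Sigma(S,I)\le S^I$ be the group of elements with countable support. A group is *perfect* if it equals its abstract commutator subgroup.

**Theorem A.** *Let $S$ be a non-trivial compact metrizable group and $I$ an uncountable set. The following are equivalent:*

1. *$\Sigma(S,I)$ is s-extremal;*
2. *$\Sigma(S,I)$ is r-extremal;*
3. *$S$ is perfect.*

Take $S=A_5$ or $S=\mathrm{SO}(3)$. This gives zero-dimensional groups and connected groups, of every uncountable weight, that are ω-bounded and extremal in both senses.

**Theorem B.** *There is a connected pseudocompact group that is s-extremal but not r-extremal. There is also one that is r-extremal but not s-extremal.*

**Theorem C.** *Let $K$ be any non-metrizable compact group.*

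- *(a) $K$ has a proper dense ω-bounded subgroup.*
- *(b) $K$ has a strictly finer pseudocompact group topology.*
- *(c) If $w(K)$ is Ulam-measurable, then $K$ has a strictly finer ω-bounded group topology.*

Every ω-bounded group is selectively sequentially pseudocompact, hence strongly pseudocompact [DS1]. So (a) answers the question of García-Ferreira and Tomita in ZFC. Part (c) gives the full converse of Arhangel'skii's theorem.

A *representation* will mean a homomorphism, not necessarily continuous, into some unitary group $\mathrm U(n)$. A *character* is a continuous homomorphism into the circle $\mathbb T$.

**Theorem D.** *A pseudocompact group $G$ is extremal in neither sense in each of the following cases.*

- *(a) Some open subgroup of $G$ has uncountably many characters.*
- *(b) $G$ is non-metrizable and has an open subgroup all of whose continuous representations have solvable image. This includes every non-metrizable virtually solvable $G$.*
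- *(c) $G$ is a non-trivial free group.*

Theorems A and D determine the varieties in which the Comfort–van Mill theorem is true.

**Corollary E.** *For a variety of groups $\mathcal V$, the following are equivalent:*

1. *every s-extremal pseudocompact group in $\mathcal V$ is metrizable;*
2. *every r-extremal pseudocompact group in $\mathcal V$ is metrizable;*
3. *every finite group in $\mathcal V$ is solvable.*

### Method

Our constructions resemble one of Dorantes-Aldama and Shakhmatov [DS2, Lemma 2.3]. They build points of a large power of a compact metrizable group in two parts. The values on a countable set of coordinates, which we call the *head*, secure density and pseudocompactness. The remaining values, the *tail*, are then available to control the algebra. They choose tails that make the generated subgroup free in a given variety. An earlier version [DS1, §6] uses constant tails.

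Here a similar division decides what subgroups and representations can detect. Trivial tails give Theorem A. Tails in a countable divisible group give half of Theorem B. For Theorem C we show that every non-metrizable compact group has a quotient in which heads and tails can still be prescribed. Theorem D also uses an equivariant version of the partition argument of [CM1].

## 2. Preliminaries

We use three standard facts.

- **(P1)** A pseudocompact group is precompact, that is, its completion is compact. A dense subgroup of a compact group is pseudocompact if and only if it is $G_\delta$-dense [CRo].
- **(P2)** The topology of a precompact group is the weakest one making all its continuous representations continuous (Peter–Weyl).
- **(P3)** A metrizable continuous image of a pseudocompact space is compact.

For a precompact group $G$, let $\Lambda(G)$ be the family of kernels of continuous homomorphisms from $G$ into compact metrizable groups. Its members are normal $G_\delta$-subgroups. It contains all open normal subgroups and is closed under countable intersections. By (P2), every $G_\delta$-set containing $e$ contains a member of $\Lambda(G)$.

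**Lemma 2.1.** *Let $G$ be a pseudocompact group.*

- *(a) A subgroup $H$ is dense and pseudocompact if and only if $HN=G$ for all $N\in\Lambda(G)$.*
- *(b) Each $N\in\Lambda(G)$ is pseudocompact, and $G/N$ is algebraically isomorphic to a compact metrizable group.*
- *(c) Let $h,h'$ be continuous homomorphisms from $G$ into metrizable groups, with $\ker h\subseteq\ker h'$. Then $h'=h''\circ h$ for a continuous homomorphism $h''$ on $h(G)$.*

*Proof.* Let $K$ be the completion of $G$.

(a) By (P1), both conditions say that $H$ is $G_\delta$-dense in $G$, or equivalently in $K$.

(b) Write $N=\ker h$ as in the definition of $\Lambda(G)$, and extend $h$ continuously to $\tilde h$ on $K$. The compact group $\ker\tilde h$ is a $G_\delta$-set in $K$, so $N$ is $G_\delta$-dense in it. The group $h(G)$ is compact by (P3).

(c) The group $(h,h')(G)$ is compact by (P3). Its projection onto $h(G)$ is a continuous bijection, hence a homeomorphism. ∎

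**Lemma 2.2.** *Let $G$ be a pseudocompact group, $L$ a compact metrizable group, and $M\ne\{e\}$ a closed normal subgroup of $L$. Let $\rho:G\to L$ be a homomorphism such that the induced map $G\to L/M$ is continuous and*
$$M\subseteq\rho(N)\quad\text{for every }N\in\Lambda(G).\tag{1}$$

- *(a) The embedding $g\mapsto(g,\rho(g))\in G\times L$ induces a strictly finer pseudocompact group topology on $G$.*
- *(b) If $T$ is a proper subgroup of $L$ with $TM=L$, then $\rho^{-1}(T)$ is a proper dense pseudocompact subgroup of $G$ in its original topology.*

*Proof.* (a) Extend $G\to L/M$ continuously to $\theta:K\to L/M$, where $K$ is the completion of $G$. The graph of $\rho$ is a subgroup of the compact group
$$P=\{(x,l)\in K\times L:\theta(x)=lM\}.$$
Let $(x,l)\in P$, and let $N\in\Lambda(K)$ with $N\subseteq\ker\theta$. Choose $g\in G\cap xN$. Then $\rho(g)M=lM$, so by (1) there is $n\in N\cap G$ with $\rho(gn)=l$. Thus the graph meets $xN\times\{l\}$.

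The graph is therefore $G_\delta$-dense in $P$, and hence pseudocompact. If $\rho$ were continuous in the original topology, then $N=\ker\rho$ would contradict (1). So the new topology is strictly finer.

(b) Let $g\in G$ and $N\in\Lambda(G)$. By (1) we can write $\rho(g)=t\rho(n)$ with $t\in T$ and $n\in N$. Hence $g\in\rho^{-1}(T)N$, and Lemma 2.1(a) applies. The subgroup is proper because $M\subseteq\rho(G)$ and $M\not\subseteq T$. ∎

## 3. Non-metrizable extremal groups

In this section $S$ is a non-trivial perfect compact metrizable group, $I$ is uncountable, and $\Sigma=\Sigma(S,I)$. For $A\subseteq I$, let $\pi_A:S^I\to S^A$ be the projection, and let $\Sigma_A$ consist of the elements of $\Sigma$ supported in $A$.

If $A$ is countable, then $\Sigma_A\cong S^A$ is compact. Hence $\Sigma$ is ω-bounded. It is dense in $S^I$, has weight $|I|$, and is connected if $S$ is connected.

**Lemma 3.1.** *Every power of $S$ is perfect.*

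*Proof.* Let $C_m$ be the compact set of products of $m$ commutators in $S$. These sets increase and cover $S$. By Baire's theorem some $C_m$ has non-empty interior, so finitely many translates $s_jC_m$ cover $S$. All the $s_j$ lie in one $C_l$, and so $S=C_{l+m}$. Now argue coordinatewise. ∎

**Lemma 3.2.** *If $H\le\Sigma$ and $\pi_A(H)=S^A$ for every countable $A\subseteq I$, then $H=\Sigma$.*

*Proof.* Fix a countable $A$ and $y,z\in\Sigma_A$. Choose $h\in H$ agreeing with $y$ on $A$. The set $B=A\cup\operatorname{supp}(h)$ is countable, so we can choose $k\in H$ agreeing with $z$ on $B$. Then
$$[h,k]=[y,z].$$
Indeed, the two sides agree on $A$. Outside $A$ both are trivial, because $k$ is trivial on $B\setminus A$ and $h$ is trivial outside $B$.

Thus $H$ contains $[\Sigma_A,\Sigma_A]$, which equals $\Sigma_A$ by Lemma 3.1. Since $A$ was arbitrary, $H=\Sigma$. ∎

The next proof uses a well-known linear algebra argument about commuting non-abelian groups of matrices.

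**Lemma 3.3.** *Every representation $\rho:\Sigma\to\mathrm U(n)$ is trivial on $\Sigma_{I\setminus A}$ for some countable $A\subseteq I$.*

*Proof.* Otherwise we can recursively choose pairwise disjoint countable sets $A_j$, $j<\omega$, with $\rho(\Sigma_{A_j})\ne\{e\}$. These images are non-trivial perfect groups, and they commute with one another. Choose non-commuting $u_j,v_j\in\rho(\Sigma_{A_j})$.

The matrix $v_j$ commutes with every $u_i$ for $i\ne j$, but not with $u_j$. Hence $u_j$ is not a linear combination of the other $u_i$. This gives infinitely many linearly independent $n\times n$ matrices, a contradiction. ∎

For a subgroup $D\le S$, let $G_D\le S^I$ consist of the points with an arbitrary countable head and a constant tail in $D$:
$$G_D=\{x\in S^I:\text{ for some }d\in D,\ x_i=d\text{ for all but countably many }i\}.$$
The tail value $d$ defines a homomorphism of $G_D$ onto $D$ with kernel $\Sigma$. Since $\Sigma$ is dense in $G_D$, the group $G_D$ is pseudocompact.

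**Proposition 3.4.** *If $D$ is countable and has no non-trivial finite quotient, then $G_D$ is r-extremal.*

*Proof.* Let $\tau$ be a pseudocompact group topology on $G_D$ containing the original topology. Let $\rho$ be a $\tau$-continuous representation of $G_D$. By (P2), it suffices to show that $\rho$ is continuous in the original topology.

By Lemma 3.3, $\rho$ kills $\Sigma_{I\setminus A}$ for some countable $A$. Put $N=G_D\cap\ker\pi_A$. The tail homomorphism gives $N/\Sigma_{I\setminus A}\cong D$, so $\rho(N)$ is a quotient of $D$.

On the other hand $N\in\Lambda(G_D,\tau)$, so $\rho(N)$ is compact by Lemma 2.1(b) and (P3). A countable compact group is finite. Hence $\rho(N)$ is trivial.

By Lemma 2.1(c), applied to $(G_D,\tau)$, we have $\rho=\rho'\circ\pi_A$ with $\rho'$ continuous on $S^A$. So $\rho$ is continuous in the original topology. ∎

**Proof of Theorem A, (3)⇒(1) and (3)⇒(2).** By (P3), a dense pseudocompact subgroup of $\Sigma$ projects onto $S^A$ for every countable $A$. By Lemma 3.2 it equals $\Sigma$. Proposition 3.4 with $D=\{e\}$ shows that $\Sigma$ is r-extremal. ∎

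The converse implications are proved in Section 6.

**Proof of Theorem B.** *An r-extremal group that is not s-extremal.* Let $S=\mathrm{SO}(3)$, and let $D\cong\mathbb Q/\mathbb Z$ be the group of rotations of finite order about a fixed axis. Then $G_D$ is r-extremal by Proposition 3.4. It contains $\Sigma$ as a proper dense connected pseudocompact subgroup. So $G_D$ is connected and is not s-extremal.

*An s-extremal group that is not r-extremal.* Let $S=\mathrm{SU}(2)$. Let $z\in S^I$ be the constant function $-1$, and let $q:S^I\to S^I/\{e,z\}$ be the quotient map. The group $G=q(\Sigma)$ is connected and pseudocompact.

Since $z\notin\Sigma$, the map $q:\Sigma\to G$ is a continuous bijection. It is not a homeomorphism: some net in $\Sigma$ converges to $z$ in $S^I$, and its image converges to $e$ in $G$. So $G$ is not r-extremal.

Now let $H\le\Sigma$ be such that $q(H)$ is dense in $G$ and pseudocompact. For countable $A$, the natural map $S^I\to(S/\{\pm1\})^A$ factors continuously through $q$. By (P3) it maps $H$ onto $(S/\{\pm1\})^A$. Hence $\pi_A(H)\cdot\{\pm1\}^A=S^A$. As $\{\pm1\}^A$ is central,
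$$\pi_A(H)\supseteq[S^A,S^A]=S^A.$$
Lemma 3.2 gives $H=\Sigma$. So $G$ is s-extremal. ∎

## 4. Compact groups

For a compact group $L$ and a closed normal subgroup $M$, define the *fibre power*
$$L^I_M=\{x\in L^I: x_iM=x_jM\text{ for all }i,j\in I\}.$$
It is a compact group containing $M^I$. Finite groups of this form are familiar as crown-based powers [DL].

We use two standard facts about a compact Lie group. First, every non-empty downward directed family of closed subgroups has a least member: minimize the dimension, then the number of components. Second, there are only countably many conjugacy classes of closed subgroups [P, §1.7].

**Theorem 4.1.** *Let $K$ be a compact group and $\kappa\le w(K)$ a regular uncountable cardinal. Then there are a compact Lie group $L$, a closed normal subgroup $M\ne\{e\}$ of $L$, and a continuous surjective homomorphism $K\to L^I_M$ with $|I|=\kappa$.*

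*Proof.* We recursively choose continuous representations $\rho_\alpha:K\to\mathrm U(n_\alpha)$ for $\alpha<\kappa$. For a set $J$ of indices write $N_J=\bigcap_{\beta\in J}\ker\rho_\beta$, with $N_\varnothing=K$. In particular $N_\alpha=\bigcap_{\beta<\alpha}\ker\rho_\beta$.

The group $K/N_\alpha$ has weight at most $|\alpha|+\omega<\kappa$, so $N_\alpha$ is non-trivial. Choose $\rho_\alpha$ with $\rho_\alpha(N_\alpha)\ne\{e\}$.

By compactness, $\rho_\alpha(N_\alpha)$ is the intersection of the groups $\rho_\alpha(N_J)$ over finite $J\subseteq\alpha$. This family is downward directed, so there is a finite $J_\alpha\subseteq\alpha$ with
$$\rho_\alpha(N_{J_\alpha})=\rho_\alpha(N_\alpha)\ne\{e\}.\tag{2}$$
By Fodor's lemma, there is $\gamma<\kappa$ such that $J_\alpha\subseteq\gamma$ for $\kappa$ many $\alpha$. There are fewer than $\kappa$ finite subsets of $\gamma$. By regularity, there is $I\subseteq\kappa$ of size $\kappa$ on which $J_\alpha=J$ and $n_\alpha=n$ are constant.

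Let $q:K\to Q=K/N_J$ be the quotient map. The group $Q$ is a compact Lie group. For $\alpha\in I$ put
$$L_\alpha=(q,\rho_\alpha)(K)\le Q\times\mathrm U(n).$$
After shrinking $I$ without changing its size, we may assume that all $L_\alpha$ are conjugate to one group $L$.

Suppose $(a,u)L_\alpha(a,u)^{-1}=L$. Choose $v$ with $(a,v)\in L_\alpha$. Then $(a,u)(a,v)^{-1}=(e,uv^{-1})$ also conjugates $L_\alpha$ onto $L$. Replacing $\rho_\alpha$ by a conjugate changes neither its kernel nor the validity of (2). So we may assume that
$$f_\alpha=(q,\rho_\alpha):K\to L$$
is onto for every $\alpha\in I$.

Let $M$ be the kernel of the projection $L\to Q$. Since $N_\alpha\subseteq N_J$, equation (2) gives
$$M=f_\alpha(N_J)=f_\alpha(N_\alpha)\ne\{e\}\qquad(\alpha\in I).\tag{3}$$
The map $f=(f_\alpha)_{\alpha\in I}$ sends $K$ into $L^I_M$. We show that it is onto.

Fix $x\in L^I_M$. By compactness it suffices, given $\alpha_1<\dots<\alpha_m$ in $I$, to find $g\in K$ with $f_{\alpha_j}(g)=x_{\alpha_j}$ for all $j\le m$. The case $m=1$ is clear. Let $m>1$, and suppose that $g$ works for all $j<m$. Then
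$$f_{\alpha_m}(g)M=f_{\alpha_1}(g)M=x_{\alpha_m}M.$$
By (3) there is $h\in N_{\alpha_m}$ with $f_{\alpha_m}(gh)=x_{\alpha_m}$. The maps $f_{\alpha_j}$ with $j<m$ kill $h$, so $gh$ works for all $j\le m$. ∎

**Proof of Theorem C.** Let $f=(f_i)_{i\in I}:K\to P=L^I_M$ be given by Theorem 4.1. For (a) and (b) we take $\kappa=\omega_1$.

(a) For countable $A\subseteq I$, let $P_A$ be the compact subgroup of points of $P$ that are constant outside $A$. Let $H=\bigcup_AP_A$. This is a subgroup, and every countable subset of it lies in a single $P_A$.

The group $H$ is dense in $P$. Indeed, given $x\in P$, a countable set $A$ and $i\in A$, keep the head $x|_A$ and replace the tail by the constant $x_i$. The resulting point lies in $P_A$.

The group $H$ is proper. If $m\in M\setminus\{e\}$, then a point of $\{e,m\}^I$ taking both values uncountably often lies in $P\setminus H$.

Since $f$ is open and onto, $f^{-1}(H)$ is a proper dense subgroup of $K$. Each of its countable subsets lies in one of the compact subgroups $f^{-1}(P_A)$. So it is ω-bounded.

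(b) Let $\mathcal U$ be an ultrafilter on $I$ containing no countable set. Define a homomorphism $\rho:K\to L$ by
$$\rho(g)=\lim_{\mathcal U}f_i(g).$$
Cosets of $M$ are closed, so $\rho(g)M=f_i(g)M$ for every $i$. Thus $\rho$ is continuous modulo $M$.

Let $N\in\Lambda(K)$. The group $P/f(N)$ is a quotient of $K/N$, so it is metrizable and $f(N)$ is a $G_\delta$-set in $P$. Hence there is a countable $A$ such that $f(N)$ contains every point of $P$ that is trivial on $A$.

In particular, for each $m\in M$, the group $f(N)$ contains the point with head $e$ on $A$ and constant tail $m$. So $M\subseteq\rho(N)$. Lemma 2.2(a) gives a strictly finer pseudocompact group topology $\tau$.

(c) Recall that a cardinal is Ulam-measurable if it carries a non-principal countably complete ultrafilter. The least such cardinal $\kappa$ is measurable, hence regular and uncountable, and by hypothesis $\kappa\le w(K)$. Repeat (b) with this $\kappa$ and a non-principal countably complete $\mathcal U$.

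Since $L$ is metrizable, $\{i:f_i(g)=\rho(g)\}\in\mathcal U$ for each $g\in K$. So for countable $C\subseteq K$, the set $B=\{i:f_i|_C=\rho|_C\}$ belongs to $\mathcal U$. The closed subgroup
$$K_B=\{g\in K:f_i(g)=f_j(g)\text{ for all }i,j\in B\}$$
contains $C$. On $K_B$, the map $\rho$ agrees with the continuous map $f_i$ for any $i\in B$. Hence $K_B$ is $\tau$-compact, and $\tau$ is ω-bounded. ∎

## 5. A criterion for non-extremality

Steps 1 and 2 below adapt the partition and covering arguments of Comfort and van Mill [CM1]. Here they are carried out equivariantly, so that the resulting homomorphism extends across a finite extension.

**Proposition 5.1.** *Let $G$ be a pseudocompact group, $U$ an open normal subgroup, and $F$ the finite group $G/U$. Put $\Lambda=\{N\in\Lambda(G):N\subseteq U\}$. Let $k$ be $\mathbb Q$ or $\mathbb F_p$, and let $E$ be a semisimple $kF$-module. Suppose that $\iota:U\to E$ is a homomorphism such that*

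- *$\iota(gug^{-1})=(gU)\cdot\iota(u)$ for all $g\in G$ and $u\in U$;*
- *$|\iota(N)|\ge\mathfrak c$ for all $N\in\Lambda$.*

*Then $G$ is extremal in neither sense.*

*Proof.* We may assume that $\iota(U)$ spans $E$. Write $E=\bigoplus_{s\in X}V_s$ with each $V_s$ simple, hence countable. For $B\subseteq X$, let $\mathrm{pr}_B$ be the projection onto $E_B=\bigoplus_{s\in B}V_s$.

For $N\in\Lambda$, let $X_N\subseteq X$ be the union of the supports of the elements of $\iota(N)$. Supports are finite, so
$$|\mathrm{pr}_B\,\iota(N)|+\omega=|B\cap X_N|+\omega.\tag{4}$$
Call $B$ *small* if $|B\cap X_N|<\mathfrak c$ for some $N\in\Lambda$, and *large* otherwise. Singletons are small, and $X$ is large by (4). A countable union of small sets is small, because $\Lambda$ is closed under countable intersections and $\operatorname{cf}\mathfrak c>\omega$.

**Step 1. $X$ has a partition into large sets $B_0,B_1,\dots$.**

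It suffices to find infinitely many pairwise disjoint large sets.

Suppose $|X|>\mathfrak c$. For $N\in\Lambda$ we have $[U:N]\le\mathfrak c$ by Lemma 2.1(b). Since $X=X_U$, this gives $|X\setminus X_N|\le\mathfrak c$. So every subset of size greater than $\mathfrak c$ is large, and we are done.

Suppose $|X|\le\mathfrak c$, and regard $X$ as a subset of $2^\omega$. We claim that every large $B$ splits into two large sets. Otherwise, for each $n$, one of the sets $\{s\in B:s(n)=0\}$ and $\{s\in B:s(n)=1\}$ is small. These countably many small sets cover all but at most one point of $B$. Then $B$ is small, a contradiction. Repeated splitting completes Step 1.

Choose coset representatives $t_a\in G$ for $a\in F$, with $t_e=e$, and put
$$c(a,b)=t_at_bt_{ab}^{-1}\in U.$$
After merging finitely many of the $B_j$, we may assume that every $\iota(c(a,b))$ lies in $E_{B_0}$. Let
$$U_j=\iota^{-1}(E_{B_0\cup\dots\cup B_j}).$$
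These subgroups cover $U$, and each contains all the $c(a,b)$.

**Step 2. There are $j$ and $N_*\in\Lambda$ such that $N_*\subseteq U_jN$ for every $N\in\Lambda$.**

Suppose not. Then, given $j$ and $N\in\Lambda$, there is $N'\in\Lambda$ with $N'\subseteq N$ and $N\not\subseteq U_jN'$. The subgroup $U_jN'$ contains no coset of $N$. So every coset $xN$ contains a point $x'\notin U_jN'$. The coset $x'N'$ is then contained in $xN$ and misses $U_j$.

Starting from $U$, we obtain decreasing cosets $x_jN_j\subseteq U$, with $N_j\in\Lambda$ and $x_jN_j\cap U_j=\varnothing$. They are non-empty zero-sets of the pseudocompact space $G$, so they have a common point. This point lies in $U$ but in no $U_j$, a contradiction.

Fix $j$ and $N_*$ as in Step 2. Put
$$\psi=\mathrm{pr}_{B_{j+1}}\circ\iota:U\to E,\qquad Y=\psi(N_*).$$
The group $Y$ is $F$-invariant, and $|Y|\ge\mathfrak c$ by (4). Since $\psi$ kills $U_j$, we have
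$$Y\subseteq\psi(N)\quad\text{for all }N\in\Lambda.\tag{5}$$

**Step 3. There are a non-trivial compact metrizable abelian group $W$, on which $F$ acts by continuous automorphisms, and an equivariant homomorphism $\lambda:E\to W$ with $\lambda(Y)=W$.**

If $k=\mathbb F_p$, then $Y$ is a non-zero submodule. Let $W$ be a simple submodule of $Y$, which is finite, and let $\lambda$ be a module projection of $E$ onto $W$.

Let $k=\mathbb Q$. There are only finitely many simple $\mathbb QF$-modules up to isomorphism, and $|\mathbb QY|\ge\mathfrak c$. So $\mathbb QY$ contains a direct sum $\bigoplus_{r\in\mathbb R}\eta_r(V)$, where $V$ is simple and each $\eta_r$ is a module embedding.

Fix a finitely generated $F$-invariant subgroup $Z$ that spans $V$. Every element of $\mathbb QY$ has a positive integer multiple in $Y$. After multiplying each $\eta_r$ by a positive integer, we may therefore assume that $\eta_r(Z)\subseteq Y$.

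Define a module map $\lambda_0:E\to V\otimes_{\mathbb Q}\mathbb R$ by $\lambda_0(\eta_r(v))=v\otimes r$, and by zero on a complementary submodule. The group $\lambda_0(Y)$ contains all $z\otimes r$ with $z\in Z$ and $r\in\mathbb R$. Hence it is all of $V\otimes\mathbb R$. Let $W$ be the torus $(V\otimes\mathbb R)/(Z\otimes1)$, and let $\lambda$ be induced by $\lambda_0$.

**Step 4. Conclusion.**

The homomorphism $\varphi=\lambda\psi:U\to W$ is equivariant and kills all the $c(a,b)$. By (5), $\varphi(N)=W$ for all $N\in\Lambda$. Define
$$\rho:G\to W\rtimes F,\qquad\rho(ut_a)=(\varphi(u),a)\quad(u\in U,\ a\in F).$$
The identity
$$ut_a\cdot vt_b=u\,(t_avt_a^{-1})\,c(a,b)\,t_{ab}$$
shows that $\rho$ is a homomorphism. Modulo $W$, it is the continuous map $G\to F$. For every $N\in\Lambda(G)$ we have $\rho(N\cap U)=W$. Both parts of Lemma 2.2 now apply, with $M=W$ and $T=F$. ∎

## 6. Applications of the criterion

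**Proof of Theorem D(a).** Let $U$ be the normal core of the given open subgroup. It is open and has finite index. Restriction of characters to $U$ has finite kernel, so the character group $\widehat U$ is uncountable. We write $\widehat U$ additively.

Let $F$ and $\Lambda$ be as in Proposition 5.1. Conjugation makes $U^{\mathrm{ab}}=U/[U,U]$ an $F$-module.

For $N\in\Lambda$, let $N^\perp\le\widehat U$ consist of the characters that are trivial on $N$. By Lemma 2.1(c), they all factor continuously through one compact metrizable group. Hence $N^\perp$ is countable.

*Case 1: $\widehat U$ has uncountable torsion-free rank.* Let $\iota:U\to E=U^{\mathrm{ab}}\otimes\mathbb Q$ be the natural map. The module $E$ is semisimple by Maschke's theorem.

Given $N\in\Lambda$, there is $\chi\in\widehat U$ with $m\chi\notin N^\perp$ for all $m\ge1$. The group $\chi(N)$ is then infinite. It is also compact, so it equals $\mathbb T$. The map $E\to\mathbb T\otimes\mathbb Q$ induced by $\chi$ sends $\iota(N)$ onto a copy of $\mathbb T$ modulo its torsion subgroup. So $|\iota(N)|\ge\mathfrak c$, and Proposition 5.1 applies.

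*Case 2: $\widehat U$ has countable torsion-free rank.* Then its torsion subgroup is uncountable. Hence $\Xi=\{\chi\in\widehat U:p\chi=0\}$ is uncountable for some prime $p$.

Put $A=U^{\mathrm{ab}}/pU^{\mathrm{ab}}$. The members of $\Xi$ factor through $A$, and the rule $(\chi r)(x)=\chi(rx)$ makes $\Xi$ a right $\mathbb F_pF$-module. Let $J$ be the Jacobson radical of $\mathbb F_pF$, which is a finite nilpotent ideal. Put $\Xi_m=\{\chi\in\Xi:\chi J^m=0\}$.

The homomorphism $\chi\mapsto(\chi r)_{r\in J}$ maps $\Xi_{m+1}$ into a finite power of $\Xi_m$, with kernel $\Xi_1$. If $\Xi_1$ were countable, then by induction every $\Xi_m$ would be countable. But $\Xi_m=\Xi$ for large $m$. So $\Xi_1$ is uncountable.

Let $\iota:U\to E=A/JA$ be the natural map. The module $E$ is semisimple, and the members of $\Xi_1$ factor through $\iota$. Given $N\in\Lambda$, choose $\chi_0,\chi_1,\ldots\in\Xi_1$ with pairwise distinct restrictions to $N$. Their diagonal product maps $N$ onto an infinite compact subgroup of $\mathbb T^\omega$. That subgroup has cardinality $\mathfrak c$ and is a quotient of $\iota(N)$. Proposition 5.1 applies again. ∎

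**Proof of Theorem D(b).** Let $G_1$ be the given open subgroup. It is pseudocompact and non-metrizable. Apply Theorem 4.1 to its completion $K$, obtaining a surjection $f=(f_i):K\to L^I_M$ with $I$ uncountable. By (P3), $L=f_i(G_1)$. Since $L$ embeds in a unitary group, it is solvable.

The closure of $[M,M]$ is therefore a proper subgroup of $M$, and it is normal in $L$. After factoring it out in every coordinate, we may assume that $M$ is abelian.

The identity component $L_0$ is a compact connected solvable Lie group, hence a torus. Being connected, it acts trivially on the discrete dual of $M$, so it centralizes $M$. Thus $R=L_0M$ is an open abelian subgroup of $L$.

The group $R^I_M$ is open in $L^I_M$, because membership in it can be tested on one coordinate. It is compact and abelian and contains $M^I$, so it has uncountably many characters. The open subgroup $G_1\cap f^{-1}(R^I_M)$ of $G$ has dense image in $R^I_M$. It therefore has uncountably many characters too, and part (a) applies.

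Finally, if $G$ has a solvable subgroup of finite index, then the closure of that subgroup is open and solvable. So the virtually solvable case is included. ∎

**Proof of Theorem D(c).** Let $X$ be a free basis of $G$. Since $G$ is infinite, (P2) and (P3) show that it maps onto an infinite compact metrizable group. Hence $|X|\ge\mathfrak c$. Take $U=G$, and let $\iota:G\to\mathbb Q^{(X)}$ be given by the exponent sums $\varepsilon_x:G\to\mathbb Z$ for $x\in X$.

By Dudley's theorem [D], every homomorphism from a compact group to $\mathbb Z$ is continuous, hence trivial. By Lemma 2.1(b), no $\varepsilon_x$ vanishes on any $N\in\Lambda(G)$. So the finite supports of the elements of $\iota(N)$ cover $X$, and $|\iota(N)|\ge\mathfrak c$. Apply Proposition 5.1. ∎

**Proof of Theorem A, (1)⇒(3) and (2)⇒(3).** Suppose that $B=S/[S,S]$ is non-trivial. We apply Proposition 5.1 with $U=G=\Sigma(S,I)$, using the notation $\Sigma_A$ from Section 3.

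Every $N\in\Lambda(G)$ contains $\Sigma_{I\setminus A}$ for some countable $A$. Hence it contains $\Sigma_C=S^C$ for some countably infinite $C\subseteq I$.

If $pB\ne B$ for some prime $p$, then $S$ maps onto $\mathbb F_p$. The coordinatewise map $\iota:G\to\mathbb F_p^I$ satisfies $|\iota(N)|\ge|\mathbb F_p^C|=\mathfrak c$.

Otherwise $B$ is divisible, so it does not have finite exponent. Then $B^\omega$ has an element of infinite order, and $B^C\cong(B^\omega)^\omega$ contains a copy of $\mathbb Z^\omega$. This copy injects into $B^I\otimes\mathbb Q$. So the natural map $\iota:G\to B^I\otimes\mathbb Q$ satisfies $|\iota(N)|\ge\mathfrak c$.

In both cases $G$ is extremal in neither sense. ∎

**Proof of Corollary E.** If $\mathcal V$ contains a non-solvable finite group, then it contains a finite non-abelian simple group $S$. The group $\Sigma(S,\omega_1)$ belongs to $\mathcal V$. By Theorem A, it refutes both (1) and (2).

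Conversely, assume (3), and let $G\in\mathcal V$ be pseudocompact and non-metrizable. The image $L$ of a continuous representation of $G$ is a compact Lie group in $\mathcal V$. The finite group $L/L_0$ is solvable by (3).

If $L_0$ were non-abelian, it would contain a copy of $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. Then $A_5\le\mathrm{SO}(3)$ would belong to $\mathcal V$, contrary to (3). So $L$ is solvable. By Theorem D(b), $G$ is extremal in neither sense. ∎

## References

[A] A. V. Arhangel'skii, *On countably compact topologies on compact groups and on dyadic compacta*, Topology Appl. 57 (1994).

[CM1] W. W. Comfort and J. van Mill, *Extremal pseudocompact Abelian groups are compact metrizable*, Proc. Amer. Math. Soc. 135 (2007), 4039–4044.

[CM2] W. W. Comfort and J. van Mill, *Extremal pseudocompact Abelian groups: a unified treatment*, Comment. Math. Univ. Carolin. 54 (2013), 197–217.

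[CR] W. W. Comfort and L. C. Robertson, *Extremal phenomena in certain classes of totally bounded groups*, Dissertationes Math. 272 (1988).

[CRe1] W. W. Comfort and D. Remus, *Pseudocompact refinements of compact group topologies*, Math. Z. 215 (1994).

[CRe2] W. W. Comfort and D. Remus, *Compact groups of Ulam-measurable cardinality: partial converses to theorems of Arhangel'skii and Varopoulos*, Math. Japon. 39 (1994).

[CRo] W. W. Comfort and K. A. Ross, *Pseudocompactness and uniform continuity in topological groups*, Pacific J. Math. 16 (1966), 483–496.

[CS] W. W. Comfort and T. Soundararajan, *Pseudocompact group topologies and totally dense subgroups*, Pacific J. Math. 100 (1982).

[D] R. M. Dudley, *Continuity of homomorphisms*, Duke Math. J. 28 (1961).

[DL] F. Dalla Volta and A. Lucchini, *Finite groups that need more generators than any proper quotient*, J. Austral. Math. Soc. Ser. A 64 (1998).

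[DS1] A. Dorantes-Aldama and D. Shakhmatov, *Selective sequential pseudocompactness*, arXiv:1702.02055.

[DS2] A. Dorantes-Aldama and D. Shakhmatov, *Selectively sequentially pseudocompact group topologies on torsion and torsion-free Abelian groups*, arXiv:1708.06587.

[GT] S. García-Ferreira and A. H. Tomita, *A pseudocompact group which is not strongly pseudocompact*, Topology Appl. 192 (2015).

[IS] G. Itzkowitz and D. Shakhmatov, *Dense countably compact subgroups of compact groups*, Math. Japon. 45 (1997).

[P] R. S. Palais, *The classification of G-spaces*, Mem. Amer. Math. Soc. 36 (1960).

[U] V. Uspenskij, *Real-valued measurable cardinals and sequentially continuous homomorphisms*, arXiv:2108.09839.
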